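# The Exact Brightness–Bandwidth Limit of Chirped Apodized Sources at Any Gain

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum spectroscopy needs photon-pair sources that are bright, broad and spectrally flat. Chirped apodized KTP crystals have recently been developed for this purpose at low gain. We determine the best possible performance of such a source when flatness must persist from spontaneous emission to high parametric gain. Suppose that the gain exponent is uniform over a phase-mismatch band B and proportional to the pump power, for every coupling up to γ. In the standard coupled-wave model, as the tolerance goes to zero, the largest attainable exponent per unit length is exactly 2πγ²/(B+4γ). The bound covers every amplitude and phase profile of the grating. It is approached by a closed-form grating with 50% duty cycle, whose ripple has an explicit bound that is independent of the gain and exponentially small in the apodization length.

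## 1. Introduction

Non-degenerate down-conversion lets one probe a sample in the infrared while resolving the spectrum in the visible. The acquisition time is set by the dimmest part of the band, so flatness matters as much as total flux.

Sansoni, Widarsson, Mutter and Chiuri [1] addressed this need with chirped apodized KTP. They measured 1 mm and 2 mm crystals at low gain, simulated a 30 mm crystal, and proposed high gain as the next step. Their design uses the low-gain Fourier approximation. It gives no bound on the residual ripple and does not show whether another grating could be brighter.

We answer both questions at every gain. Flatness over a whole range of gains is the natural requirement, because a wide pump beam or a long pulse contains all intensities between zero and its peak. Our main result is the law

$$
\frac{G}{L}=\frac{2\pi\gamma^2}{B+4\gamma}, \tag{1}
$$

where L is the crystal length and $e^G-1$ is the photon number per mode at the peak coupling γ. Theorem 1 gives a crystal that approaches (1). Theorem 2 shows that no grating exceeds it. Theorem 3 shows that a brightness penalty of order γ/B remains when finite ripple is allowed and only two pump levels are tested.

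The work is theoretical. All design values below are evaluations of closed formulas.

## 2. Nonlinear Process and Figures of Merit

We assume an undepleted monochromatic plane-wave pump, no loss, and first-order quasi-phase matching (QPM). Let k be the phase mismatch measured from the central grating vector. Let g be the coupling at 50% duty cycle, so that g² is proportional to the pump intensity.

A *grating* is any measurable envelope u(z) with |u| ≤ 1, supported on an interval of length L. Its modulus encodes the duty cycle and its phase encodes the domain positions. The Bogoliubov coefficients obey

$$
A'=g\bar u\,e^{ikz}C,\qquad C'=g\,u\,e^{-ikz}A, \tag{2}
$$

with A = 1 and C = 0 at the entrance. At the exit, the photon number per mode is $n=|C|^2$. The gain exponent is

$$
\Gamma(k,g)=\ln(1+n)=2\ln|A|.
$$

At low gain, $\Gamma\simeq g^2|\int ue^{-ikz}dz|^2$, which is the Fourier description used in [1].

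We say that a grating has **efficiency η and error ε** if

$$
\left|\frac{B\,\Gamma(k,g)}{2\pi g^2L}-\eta\right|\le\varepsilon
\qquad\text{for all } |k|\le B/2,\quad 0<g\le\gamma. \tag{3}
$$

Equation (1) is the statement that the optimal efficiency, as ε → 0, is B/(B+4γ).

We use two classical facts. First, the infinite linear chirp $u=e^{i\kappa z^2/2}$ has exactly $\Gamma=2\pi g^2/\kappa$, which is Rosenbluth's formula [2]. Second, (2) is a Zakharov–Shabat system [3,4]. For a complex mismatch ζ with Im ζ > 0, it satisfies

$$
\ln A(\zeta)=\frac{i}{2\pi}\int\frac{\Gamma(k,g)}{\zeta-k}\,dk,
\qquad
\int\Gamma\,dk=2\pi g^2\!\int|u|^2dz. \tag{4}
$$

The sum rule in (4) gives only η ≤ 1 + ε.

We will also use the ratio $m=e^{i\zeta z}C/A$, which obeys

$$
m'=i\zeta m+gu-g\bar u m^2,\qquad(\ln A)'=g\bar u m. \tag{5}
$$

## 3. Broadband Flat Sources: State of the Art

*Chirped gratings at high gain –* Charbonneau-Lefort, Afeyan and Fejer [5] derived WKB design formulas for chirped amplifiers. In a linear chirp, each frequency is amplified where the local mismatch is below 2γ. The margin 4γ is therefore already familiar for that profile. Horoshko and Kolobov [6] gave a quantum treatment. Chekhova et al. [7] measured exponents proportional to the pump power, as in (3), up to G = 18.

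*Apodization –* Phillips et al. [8] compared several schemes and found that a rapid monotonic change of period near the facets performs best. This is the method of [1] and the closest precedent for our design. We keep their idea and choose a profile for which an error bound can be proved at all gains.

*Low-gain synthesis –* Schlosser et al. [9] recently gave a domain-tracking algorithm and demonstrated a broadband Gaussian source in 30 mm of KTP. For the analogous linear problem in antenna arrays, Du [10] proved power-law bounds on the mean-square ripple and leakage of step chirps. Both works concern the linear Fourier transform.

To our knowledge, neither the optimality of (1) among all gratings nor a gain-independent exponential ripple bound has been established before.

## 4. Logarithmically Apodized Crystals

Choose the target exponent G, an integer p ≥ 2, and numbers s > 0 and β ≥ 1. Set

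$$
\kappa=\frac{2\pi\gamma^2}{G},\qquad
\ell=\sqrt{\frac{2\pi}{\kappa}},\qquad
z_0=\frac{B+4\gamma}{2\kappa},\qquad
L=2z_0+2s\ell .
$$

On |z| < L/2 take $u=e^{i\varphi}$, with

$$
\varphi(z)=\frac{\kappa z^2}{2}-\beta\ln\left[1-\left(\frac{(|z|-z_0)_+}{s\ell}\right)^{2p}\right]. \tag{6}
$$

The poling pattern is $\operatorname{sign}\cos(K_0z+\varphi)$, where $K_0$ is the central grating vector. It consists of a linear chirp and two terminations of length sℓ. The divergence at the facets is removed at the end of this section.

**Theorem 1.** *Let*

$$
\sigma=\frac{1.01\,\beta\,p!}{[\pi s^2\sin(\pi/p)]^p}+5e^{-\pi\beta}<1. \tag{7}
$$

*For all |k| ≤ B/2 and 0 < g ≤ γ, the grating (6) satisfies*

$$
\left|\sqrt{\frac{n(k,g)}{e^{2\pi g^2/\kappa}-1}}-1\right|\le e^\sigma-1. \tag{8}
$$

*It has error at most 2σ + σ² and efficiency*

$$
\eta=\frac{B}{\kappa L}=\frac{B}{B+4\gamma\,(1+\pi s/\sqrt G)}. \tag{9}
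$$

Taking p nearest to $\pi s/\sqrt e$ and $\beta=2s/\sqrt e$, Stirling's formula gives $\sigma=O(s^{3/2}e^{-2\pi s/\sqrt e})$. With s = ln G and G → ∞, the error vanishes and η → B/(B+4γ).

**Proof.**

*Step 1: geometry.* Put x = z/ℓ, f = gℓ and V = (φ′ − k)ℓ/2. Let $(a,b)=(Ae^{i\theta},Ce^{-i\theta})$ with θ = (φ − kz)/2. Then

$$
\frac{da}{dx}=iVa+fb,\qquad\frac{db}{dx}=fa-iVb. \tag{10}
$$

For real x, the quantity $J=|a|^2-|b|^2$ is conserved. The ratio μ = b/a moves by isometries of the unit disc, with distance

$$
d(\mu,\tilde\mu)=\operatorname{artanh}\left|\frac{\mu-\tilde\mu}{1-\bar\mu\tilde\mu}\right|.
$$

For two solutions with J = 1, $\sinh d=|a\tilde b-b\tilde a|$.

Let $\mu_-$ vanish at the entrance and $\mu_+$ at the exit. Then $n=\sinh^2r$, where $r=d(\mu_-,\mu_+)$ can be evaluated at any point. For the infinite linear chirp, call the corresponding quantities $\mu_\pm^0$ and $r_0$. Rosenbluth's formula reads $\cosh^2r_0=e^{f^2}$.

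We need two estimates.

- **(E1)** A real segment of length X moves the origin by at most fX. This follows from $|\mu|'\le f(1-|\mu|^2)$.
- **(E2)** A real segment on which V is continuous and monotone, with $|V|\ge V_1>f$, moves the origin by at most $\operatorname{artanh}(f/V_1)$.

To prove (E2), note that the flow at frozen V is a rotation about a point at distance $\tfrac12\operatorname{artanh}(f/|V|)$ from the origin. This centre moves monotonically along a radius, from distance $d_1$ to $d_2$. The distance of μ from the centre changes by at most $|d_1-d_2|$. The total displacement is thus at most $d_1+|d_1-d_2|+d_2=2\max(d_1,d_2)$.

*Step 2: a complex ray.* Place the origin of x at $z_0$. In the right termination,

$$
V=V_0+\pi x+h(x),\qquad h(x)=\frac{\beta p\,x^{2p-1}}{s^{2p}-x^{2p}},\qquad V_0\ge\gamma\ell\ge f.
$$

Continue (10) to the sector 0 ≤ arg x ≤ α = π/(2p). Its only finite singularity there is x = s.

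The opening of the sector is below π/2. Standard asymptotic theory at an irregular singular point [11] therefore gives a solution

$$
\psi=(a,b)=x^{i\omega}e^{iV_0x+i\pi x^2/2}\,[(1,0)+O(1/x)],\qquad\omega\in\mathbb R,
$$

uniformly in the sector. Let $\psi^0=(a^0,b^0)$ be the same solution for h = 0. Its ratio is $\mu_+^0$.

On the ray $x=te^{i\alpha}$, both solutions decay and $he^{i\alpha}$ is real. Put ν = π sin(π/p). For either solution, $\operatorname{Im}(e^{i\alpha}V)=V_0\sin\alpha+\nu t$, and

$$
\frac{dJ}{dt}=-2(V_0\sin\alpha+\nu t)|\psi|^2-4f\sin\alpha\,\operatorname{Im}(\bar ab)\le-2\nu t\,|\psi|^2 .
$$

Hence J > 0. Normalize J(0) = 1, so that $J\le e^{-\nu t^2}$. With the norm $\|\psi\|^2=\int_0^\infty t^{2p-1}|\psi|^2dt$, integration by parts gives

$$
\|\psi\|^2\le\frac1{2\nu}\int_0^\infty t^{2p-2}(-J')\,dt\le\frac{(p-1)!}{2\nu^p}. \tag{11}
$$

On the same ray, $\tfrac12(|b|^2)'\ge\nu t|b|^2-f|a||b|$. Multiply by $t^{2p-1}$ and integrate by parts. Since

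$$
\nu t+\frac{2p-1}{2t}\ge\sqrt{2\nu(2p-1)}\ge\sqrt{6\pi}>4,
$$

we obtain $\|b\|\le f\|a\|/4$.

The Wronskian $W=ab^0-ba^0$ satisfies $dW/dx=ih(ab^0+ba^0)$ and vanishes at the end of the ray. There $|h|\le\beta p\,t^{2p-1}/s^{2p}$. Cauchy–Schwarz, (11) and the bound on ‖b‖ give

$$
d(\mu,\mu^0_+)\big|_{x=0}\le|W(0)|\le I\min(1,f/2),\qquad I=\frac{\beta\,p!}{2(\nu s^2)^p}. \tag{12}
$$

*Step 3: the facet.* On the real half-line x > s, we have μ → 0 at infinity and V′ ≥ π. The set |V| ≤ √π therefore has length at most 2/√π. For f ≤ 1/2.3, estimates (E1) and (E2) give

$$
d(0,\mu(s+0))\le\frac{2f}{\sqrt\pi}+2\operatorname{artanh}\frac f{\sqrt\pi}\le2.3f .
$$

Thus $|\mu(s+0)|\le\min(1,2.3f)$ for every f.

Near the pole, h = β/[2(s−x)] + O(1). The functions $a(x-s)^{i\beta/2}$ and $b(x-s)^{-i\beta/2}$ solve a system with bounded coefficients in an upper half-disc, so they have limits at s. Passing above the pole gives

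$$
|\mu(s-0)|=e^{-\pi\beta}|\mu(s+0)|.
$$

Since $\mu_+(s-0)=0$, throughout 0 ≤ x < s we have

$$
d(\mu,\mu_+)\le\operatorname{artanh}\!\left[e^{-\pi\beta}\min(1,2.3f)\right]. \tag{13}
$$

*Step 4: conclusion.* The left termination is equivalent to the right one under x → −x, b → −b, k → −k. Between the terminations, the finite and infinite gratings coincide. Hence $|r-r_0|$ is at most twice the sum of the bounds (12) and (13).

Now $\coth r_0=(1-e^{-f^2})^{-1/2}$ decreases with f, while $f\coth r_0$ increases. Therefore

$$
\min(1,f/2)\coth r_0<1.01,\qquad\min(1,2.3f)\coth r_0<2.42 .
$$

For β ≥ 1, the artanh in (13) exceeds its argument by less than 0.1%. It follows that

$$
|r-r_0|\le\sigma\tanh r_0. \tag{14}
$$

The addition formula for sinh gives (8). Also $|r/r_0-1|\le\sigma$, and $(\ln\cosh r)/r^2$ is decreasing. Hence $(1-\sigma)^2\le\Gamma/f^2\le(1+\sigma)^2$, which gives (3) with the efficiency (9). ∎

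*Finite range of periods –* A real crystal is cut where $|\varphi'|=B/2+K_c$, for some $K_c>2\gamma$. By (E2), the two cuts change r by at most $2\operatorname{artanh}(2g/K_c)$. So (8) still holds after the replacement

$$
\sigma\to\sigma+\frac{2\operatorname{artanh}(2\gamma/K_c)}{\sqrt{1-e^{-G}}}. \tag{15}
$$

Since $r_0\ge g\ell$, the relative change of Γ vanishes as ℓ → ∞ at fixed $K_c$. Thus (1) is also approached with a bounded range of periods.

## 5. Theoretical Characterization

### 5.1 Bandwidth and brightness

A linear chirp needs the margin 4γ. One might hope to save it with duty-cycle modulation, phase jumps, superposed gratings or an irregular optimized pattern. This is impossible.

**Theorem 2.** *Fix B, γ > 0. Consider any sequence of gratings, of arbitrary lengths, whose errors tend to zero and whose efficiencies tend to η. Then*

$$
\eta\le\frac{B}{B+4\gamma}.
$$

*Together with Theorem 1, this proves (1).*

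The proof makes the pump amplitude complex. We first show that the law (3) must continue beyond the design range, up to g = (B+4γ)/4 at the band centre. We then show that a quadratic law cannot last that long if its coefficient is too large.

The continuation is an instance of the double-cone theorem of Vladimirov and Borchers [12]. We prove the case we need directly.

**Proof.**

*Step 1: analyticity.* The function A(ζ,g) is entire and even in g. The vector $\Psi=(e^{-i\zeta z/2}A,\;e^{i\zeta z/2}C)$ obeys

$$
\Psi'=\begin{pmatrix}-i\zeta/2&g\bar u\\ gu&i\zeta/2\end{pmatrix}\Psi. \tag{16}
$$

Consequently,

$$
(|\Psi_1|^2-|\Psi_2|^2)'\ge(\operatorname{Im}\zeta-2|\operatorname{Im}g|)\,|\Psi|^2 .
$$

In the tube $\mathcal T=\{\operatorname{Im}\zeta\ge2|\operatorname{Im}g|\}$ we therefore have A ≠ 0 and |m| < 1. By (5), the function $w=L^{-1}\ln A$ is holomorphic there and satisfies |w| ≤ |g|, for every grating.

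Put c = πη/B, and index the gratings by j. Along a subsequence, $\operatorname{Re}w_j-cg^2$ converges weak-* on bounded subsets of ℝ² to a function H(k,g). By (3), H = 0 on the rectangle |k| < B/2, |g| < γ.

Let χ be a real smooth mollifier on ℝ² with small support. The functions $(w_j-cg^2)*\chi$ and all their derivatives are locally bounded on $\mathcal T$, uniformly in j. A further subsequence converges to a function Φ that is holomorphic inside $\mathcal T$ and smooth up to its boundary. On ℝ², Re Φ = H ∗ χ.

*Step 2: continuation to stronger pumps.* Suppose Re Φ = 0 near a closed real segment $[-k_0,k_0]\times\{g_0\}$. Define

$$
c_q(\zeta)=\frac1{q!}\,\partial_g^q\Phi(\zeta,g_0).
$$

Each $c_q$ is imaginary on the segment, so it extends by Schwarz reflection to the disc $|\zeta|\le k_0$. Cauchy's estimate in g gives

$$
|c_q(\zeta)|\le M\left(\frac2{|\operatorname{Im}\zeta|}\right)^q,
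$$

with M independent of q. On the circle $|\zeta|=k_0$ we have $|k_0^2-\zeta^2|=2k_0|\operatorname{Im}\zeta|$. The maximum principle then gives, throughout the disc,

$$
|(k_0^2-\zeta^2)^q\,c_q(\zeta)|\le M(4k_0)^q .
$$

The series $\sum_qc_q(\zeta)(g-g_0)^q$ thus converges for $|g-g_0|<|k_0^2-\zeta^2|/(4k_0)$. It equals Φ inside $\mathcal T$, and by continuity at real points, where every term is imaginary. So Re Φ vanishes on the open lens

$$
|g-g_0|<\frac{k_0^2-k^2}{4k_0}.
$$

At height $g_0+\tau$, this lens contains a segment of half-length

$$
\sqrt{k_0^2-4k_0\tau}=k_0-2\tau-O(\tau^2/k_0).
$$

Repeat the argument on a slightly shorter segment at the new height, and let the step τ tend to zero. This covers the triangle $|k|+2(g-g_0)<k_0$, $g\ge g_0$.

Finally, shrink the support of χ and let $(k_0,g_0)\to(B/2,\gamma)$. We obtain

$$
H=0\ \text{ a.e. on }\ \{\,|k|<B/2,\ \ |k|+2|g|<B/2+2\gamma\,\}. \tag{17}
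$$

*Step 3: the limit at one frequency.* For real k, the Hermitian part of the matrix in (16) has norm at most |Re g|. Hence

$$
U(g):=L^{-1}\ln|A(k,g)|\le|\operatorname{Re}g|\qquad(g\in\mathbb C).
$$

Fix b > 0. Since A is even in g, the function $\rho\mapsto e^{-L\rho}A(k,\sqrt{b^2+\rho^2})$ is entire. It is bounded for Re ρ ≥ 0, because $|\sqrt{b^2+\rho^2}-\rho|\le b$ there.

At ρ = iτ with |τ| > b, the coupling is imaginary and U ≤ 0. The Poisson inequality for bounded analytic functions therefore gives, for ρ > 0,

$$
U\!\left(\sqrt{b^2+\rho^2}\right)\le\rho+\frac1\pi\int_{-b}^{b}\frac{\rho\,U(\sqrt{b^2-\tau^2})}{\rho^2+\tau^2}\,d\tau. \tag{18}
$$

Take b < (B+4γ)/4. Integrate (18) over a small interval of k around 0 and over any interval of sufficiently small positive ρ. Both sides then pair $U=\operatorname{Re}w_j$ with integrable functions supported in the region (17).

In the limit, U can thus be replaced by cg². Evaluating the integral gives

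$$
c\left[(b^2+\rho^2)\arctan\frac\rho b+b\rho\right]\le\frac{\pi\rho}2 .
$$

Letting ρ → 0 yields c ≤ π/(4b), that is, η ≤ B/(4b). Now let b → (B+4γ)/4. ∎

### 5.2 Finite ripple

Theorem 2 concerns vanishing error and an exponent proportional to the pump power. A penalty of the same order survives without either assumption.

Let $P_g=\Gamma(\cdot,g)/(2\pi g^2L)$, and let $P_0$ be its low-gain limit. Define

$$
\eta_g=\int_{-B/2}^{B/2}P_g\,dk,\qquad\varepsilon_g=\sup_{|k|\le B/2}|BP_g-\eta_g| .
$$

**Theorem 3.** *There is an absolute constant c₀ > 0 with the following property. If γ ≤ c₀B and a grating satisfies $\varepsilon_0,\varepsilon_\gamma\le c_0(\gamma/B)^2$, then*

$$
\max(\eta_0,\eta_\gamma)\le1-c_0\gamma/B .
$$

So a crystal that stays flat under a strong pump must give up brightness under a weak pump too.

The proof uses two standard inequalities. A Fourier multiplier of bounded variation is bounded on $L^q(\mathbb R)$ for 1 < q < ∞, with norm controlled by its supremum and variation [13]. On a half-line, $\|v'\|_2^2\le2\|v\|_2\|v''\|_2$ [14].

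**Proof.** Choose units with B = 2, and write ≲ for inequality up to an absolute constant. Put

$$
\delta=1-\min(\eta_0,\eta_\gamma),\qquad\varepsilon=\max(\varepsilon_0,\varepsilon_\gamma),\qquad\Delta=P_\gamma-P_0 .
$$

By (4), $\|\Delta\|_1\le3\delta+2\varepsilon$. Extend u by zero, let v be its Fourier projection onto [−1,1], and put e = u − v. Then $\|e\|_2^2\le\delta L$.

*Step 1: expansion away from the real axis.* For y = Im ζ ≥ 2γ, let $R=(\partial_z-i\zeta)^{-1}$. Its norm on every $L^q$ is at most 1/y. Equations (4) and (5) give $m=\gamma Ru-\gamma R(\bar um^2)$ and

$$
F(\zeta):=\int\frac{\Delta(k)}{\zeta-k}\,dk=\frac iL\int\overline{R^*u}\;\bar u\,m^2\,dz .
$$

Define

$$
Q_v(\zeta)=\frac iL\int\overline{R^*v}\;\bar v\,(Rv)^2dz,\qquad
S=\frac{\|Ru\|_2^2}L\le\frac\pi y+\frac\delta{y^2}.
$$

From (5), |m| ≤ γ/y. Therefore

$$
\|m-\gamma Ru\|_2\le(\gamma/y)^2\|m\|_2,\qquad\|m\|_2\le\tfrac43\gamma\sqrt{LS}.
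$$

For q = 3, 4, 6, each of $Ru$, $R^*u$, $Rv$, $R^*v$ satisfies $\|\cdot\|_q^q\lesssim LSy^{2-q}$.

In F, replace m by γRu. Then replace u by v in the three filtered factors, and lastly in the unfiltered one. Hölder's inequality gives

$$
|F|\lesssim\frac{\gamma^2S}y,\qquad
|F-\gamma^2Q_v|\lesssim\frac{\gamma^4S}{y^3}+\frac{\gamma^2\sqrt{\delta S}}{y^2}. \tag{19}
$$

*Step 2: moments.* The function $Q_v$ extends analytically to ℂ∖[−1,1]. For real ζ outside the band,

$$
Q_v=L^{-1}\!\int\bar v\,\bar\xi\,\xi^2dz,\qquad\xi=(\zeta+i\partial_z)^{-1}v .
$$

Substituting v = ζξ + iξ′ shows that this is real. So (19) also holds at conjugate points.

Expanding in 1/ζ and integrating by parts gives $Q_v=\sum_{j\ge2}\mu_j\zeta^{-j-1}$, with

$$
\mu_2=\frac1L\int|v|^4,\qquad
\mu_4=\frac1L\int\left[6|v|^2|v'|^2+\big((|v|^2)'\big)^2\right].
$$

These are the quartic parts of the classical trace formulas [3].

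Interpolation between $L^2$ and $L^6$ gives $\|e\|_4\lesssim\delta^{1/8}L^{1/4}$. Over the crystal, $\int(1-|u|^2)\le\delta L$. Hence $|v|^2$ differs from the indicator of the crystal by $O(\delta^{1/8}L^{1/2})$ in $L^2$.

Moreover, $\|v'\|_4\lesssim L^{1/4}$ and $\|v'\|_2^2=L[1/3+O(\delta+\varepsilon)]$. By the half-line inequality, at most $2\sqrt\delta\,L$ of this last quantity lies outside the crystal. Thus

$$
5\mu_4-6\mu_2\ge4-O(\delta^{1/8}+\varepsilon). \tag{20}
$$

*Step 3: a contour.* Let $2\gamma\le y_0\le D\le1$. Let $\mathcal C$ be the rectangle with corners ±(1+D) ± i, with the two segments $|\operatorname{Im}\zeta|<y_0$ removed. For a fixed polynomial ψ with ψ(±1) = 0,

$$
\frac1{2\pi i}\int_{\mathcal C}\psi F\,d\zeta=\int_{-1}^1\psi\Delta\,dk+O\big((\delta+\varepsilon)D\big). \tag{21}
$$

To see this, apply Cauchy's formula and note that ψ = O(D) for 1 ≤ |k| ≤ 1 + D. Each removed segment contributes O(D) to $\int\psi\,d\zeta/(\zeta-k)$, because ψ is Lipschitz and $|\int d\zeta/(\zeta-k)|\le\pi$ on that segment.

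Suppose that $\delta\le\gamma/M^3$ for a large constant M, and take $c_0\le M^{-2}/2$. Choose

$$
y_0=M\gamma,\qquad D=M^2\gamma,\qquad\psi=1-6k^2+5k^4 .
$$

This ψ has zero mean on the band, so the right side of (21) is O(γ²/M).

On $\mathcal C$ we have |ψ| ≲ D + |y| and S ≲ 1/|y|. By (19), replacing F with $\gamma^2Q_v$ costs

$$
O\!\left(\gamma^4Dy_0^{-3}+\gamma^2\delta^{1/2}Dy_0^{-3/2}\right)=O(\gamma^2/M).
$$

It remains to restore the removed segments. On them, compare R with its value at $\zeta_0=\pm(1+D)+iD$. The multiplier $(\zeta_0-k)/(\zeta-k)$, restricted to the band, has uniformly bounded supremum and variation.

Write the unfiltered factor of $Q_v$ as u − e, and use the $L^3$ and $L^6$ bounds of Step 1 at $\zeta_0$. This gives $|Q_v|\lesssim D^{-2}$. Restoring the segments therefore costs $O(\gamma^2y_0/D)=O(\gamma^2/M)$.

The integral over the closed rectangle equals $\gamma^2(5\mu_4-6\mu_2)$. This contradicts (20) when M is large. Hence $\delta>\gamma/M^3$ for an absolute constant M.

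*Step 4: both pump levels.* Apply (21) with ψ = 1 − k² and $y_0=D=2\gamma$. The first bound in (19) gives

$$
|\eta_\gamma-\eta_0|\lesssim\varepsilon+\delta\gamma+\gamma^2\ln(1/\gamma).
$$

For small c₀, this implies $|\eta_\gamma-\eta_0|\le\delta/2$. Both $1-\eta_0$ and $1-\eta_\gamma$ therefore exceed $\gamma/(2M^3)$. ∎

### 5.3 A 30 mm KTP crystal

We take the band of [1], with periods from 9.49 to 9.90 µm. For a 532 nm pump, this covers signal wavelengths of about 793–850 nm and idler wavelengths of about 1422–1616 nm. Then B = 27.4 mm⁻¹, and BL/2π = 130.9 for L = 30 mm.

With T = L/ℓ, the design equations reduce to

$$
T\left(T-2s-\frac2\pi\sqrt G\right)=130.9,\qquad\eta=\frac{130.9}{T^2}.
$$

**Table 1.** Designs obtained from (7)–(9) and (15). The last two columns bound the relative deviation of n from Rosenbluth's value, over the whole band and all pump levels up to the design gain. The cut uses $K_c=0.3$ µm⁻¹, which keeps the periods between about 6.5 and 19 µm.

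| Design exponent G | (s, p, β) | ℓ (mm) | η | Bound, uncut | Bound, cut |
|---|---|---|---|---|---|
| → 0 | (2, 4, 2.5) | 2.20 | 0.71 | 2.4% | 3.7% |
| 10 | (2, 4, 2.5) | 2.02 | 0.59 | 2.4% | 6.8% |
| 10 | (2.5, 5, 3) | 1.94 | 0.55 | 0.44% | 5.0% |

Each of the last two crystals meets its bound from spontaneous emission up to about 2.2 × 10⁴ photons per mode.

## 6. Discussion

Table 2 places these results beside the closest earlier work.

**Table 2.** Comparison of approaches to broadband spectral shaping.

| Approach | Regime | Evidence on spectral shape | Optimality |
|---|---|---|---|
| Chirped apodized KTP [1] | Low gain | Simulation and measurement | Not addressed |
| Domain tracking [9] | Low gain | Simulation and measurement | Benchmarked against an earlier algorithm |
| Chirped amplifiers [5,8] | Includes high gain | Asymptotic analysis and simulation | Selected schemes compared |
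| This work | All gains up to G at once | Proved bound (8) | Exact limit over all gratings |

Equation (1) can be read as a minimum length,

$$
L=\frac{GB}{2\pi\gamma^2}+\frac{2G}{\pi\gamma}.
$$

The first term follows from the known sum rule. The second is the unavoidable cost of keeping the law (3) as the pump varies.

At finite length, the guarantee of Theorem 1 has a further cost. The 30 mm design of [1] spreads the nominal band over 28 mm, which corresponds to a plateau of 0.93 in our units. This is higher than the efficiencies in Table 1, but it leaves no margin and carries no guarantee at the band edges. Our design is optimal in the long-crystal limit. We do not claim that its terminations are the shortest possible at a given finite ripple, and the constant in Theorem 3 is not optimized.

The model omits absorption, poling errors, higher QPM orders, diffraction and pump walk-off. A 30 mm crystal therefore needs pump pulses long compared with its walk-off time, and the results should not be applied directly to the 8 ps pump of [1]. The slow dependence of g on wavelength adds a known smooth tilt. Since (8) holds pointwise in k and g, it also bounds the ripple about that tilt.

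## 7. Conclusion

We have found the exact brightness–bandwidth limit of a QPM source whose gain exponent stays flat and proportional to the pump power. No grating can exceed the fraction B/(B+4γ) of the sum-rule value as the tolerance goes to zero. A linear chirp with logarithmic terminations approaches this fraction, with exponentially small ripple at all gains up to the design value. The design changes only the poling period, so a single crystal can serve both low-gain ghost spectroscopy and high-gain nonlinear interferometry.
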